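\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\frakk}{{\mathfrak k}}
\newcommand{\frakl}{{\mathfrak l}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\temp}{\textnormal{temp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Second adjointness via residues]{Second adjointness for tempered admissible representations via residues}
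\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yom Din's second adjointness theorem for tempered admissible representations of a real reductive group. The original proof rests on the theorem of Mili\v{c}i\'c and Hecht--Schmid that Casselman's pairing of Casselman--Jacquet modules is non-degenerate. We use neither that theorem nor those modules. We define the required pairing as a residue of a Laplace transform in one variable, and find its kernels by one integration by parts and one computation with a test vector.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Second adjointness}

Let $G$ be the group of real points of a connected reductive group over $\bbR$, and let $P = LN$ and $P^- = LN^-$ be opposite parabolic subgroups. Choose compatible maximal compact subgroups $K \subset G$ and $K_L \subset L$. By Frobenius reciprocity, the functor $pind$ of parabolic induction from $P$ has a left adjoint, the parabolic restriction $pres$ along $P$.

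\medskip

For $p$-adic groups, J. Bernstein \cite{Be2} discovered that the restriction $pres^-$ along $P^-$ is a \emph{right} adjoint of $pind$. This fails for real groups. T. Crisp and N. Higson \cite{CrHi} recovered it for tempered representations of $SL_2(\bbR)$, with $pres^-(V)$ replaced by its biggest tempered quotient $temppres^-(V)$. A. Yom Din then treated every $G$, for the categories $\calM^a(\cdot)_{\temp}$ of tempered admissible modules:

\begin{theorem*}[{\cite[Theorem 4.18]{Yo}}; Theorem \ref{thm main} below]
The functors
$$ pind : \calM^a(\frakl, K_L)_{\temp} \rightleftarrows \calM^a(\frakg, K)_{\temp} : temppres^- $$
are canonically adjoint, $pind$ being the left adjoint.
\end{theorem*}

Our purpose is to prove this theorem directly from the textbook facts listed in \S\ref{sec setting}.

\subsection{Canonical pairing}

What has to be produced is a duality between a part of $V/\frakn^- V$ and a part of $V^{\vee}/\frakn V^{\vee}$. In \cite{Yo} it is extracted from Casselman's pairing \cite{Ca} between the Casselman--Jacquet modules of $V$ and $V^{\vee}$, which is built from asymptotic expansions of matrix coefficients. The essential point, non-degeneracy, is quoted there from \cite{Mi} and \cite{HeSc1}.

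\medskip

We work instead with the single element $H$ that defines the grading of $\frakg$ attached to $P$, and put
$$ Z_s(v,u) = \int_0^{\infty} e^{-st} \langle \exp(tH) v, u \rangle \, dt, \qquad B_{\lambda}(v,u) = \Res_{s=\lambda} Z_s(v,u). $$
Let a subscript denote a generalized eigenspace of $H$.

\begin{theorem*}[Theorem \ref{thm pairing}]
Let $V$ be admissible, and suppose that none of $\lambda+1, \lambda+2, \ldots$ is an eigenvalue of $H$ on $V/\frakn^- V$. Then $B_{\lambda}$ puts $(V/\frakn^- V)_{\lambda}$ and $(V^{\vee}/\frakn V^{\vee})_{-\lambda}$ in duality.
\end{theorem*}

Integration by parts gives a functional equation for $Z_s$. This equation continues $Z_s$ meromorphically and shows that $B_{\lambda}(v,u)$ depends only on the image of $v$ in $(V/\frakn^- V)_{\lambda}$. A test vector supported on the open cell shows that $B_\lambda$ detects this image. The variable $u$ is handled by symmetry. Temperedness enters only at the end, where it supplies the hypothesis on $\lambda$ and identifies $temppres^-(V)$.

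\subsection{Relation to earlier work}

The pairing is Casselman's (Remark \ref{rem same}), and the formal passage from the pairing to the adjunction is the one in \cite{Yo}. Our contribution is the argument of \S\ref{sec pairing}. It replaces the Casselman--Jacquet functor, the finiteness and duality theory of its target category, the theory of asymptotic expansions, and the results of \cite{Mi} and \cite{HeSc1}. It uses no automatic continuity or comparison theorem.

\medskip

The devices that it combines are classical. Gaining decay from $v \in \frakn^- V$, continuously in a second vector that is merely smooth, is the method of Casselman and Wallach \cite[\S\S 4.3--4.4]{Wa}. Continuation by a functional equation is modelled on \cite{Be1}. Contracting the open cell is the idea of Langlands' lemma on coefficients of induced representations \cite{La}, and functions supported on that cell give the unit of Bernstein's adjunction \cite{Be2}. The hypothesis on $\lambda$ is the familiar condition of being a leading exponent; it plays the same role for ``first band'' resonances, see \cite[Proposition 3.7]{HiWeWo}.

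\subsection{Scope}

As in \cite{Yo}, all modules are admissible and the pairing is analytic in nature; for a conjectural algebraic counterpart see \cite{ChGaYo}. We prove non-degeneracy for leading exponents, which is all that second adjointness requires, and do not reprove it for the whole Casselman--Jacquet module.

\section{Setting and notations}\label{sec setting}

\subsection{The group}

Let $K \subset G$ be the fixed group of a Cartan involution, and let $\fraka$ be a maximal abelian subspace of its $(-1)$-eigenspace in the real Lie algebra of $G$. All other Gothic letters denote complexified Lie algebras. Choose simple roots $\Sigma \subset \fraka^*$ and a subset $I \subset \Sigma$. Let $P = LN$ be the corresponding standard parabolic, $P^- = LN^-$ its opposite, and $K_L = K \cap L$. We write $\bbC_{\pm\rho}$ for the characters $l^{\pm\rho} = |\det \Ad(l)|_{\frakn}|^{\pm 1/2}$ of $L$.

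\medskip

Define $H \in \fraka \cap [\frakg,\frakg]$ by
$$ \alpha(H) = 0 \quad (\alpha \in I), \qquad \alpha(H) = 1 \quad (\alpha \in \Sigma \setminus I), $$
and set $a_t = \exp(tH)$. The group $L$ centralizes $H$. If $\frakg_j$ is the $j$-eigenspace of $\ad H$, for $j \in \bbZ$, then
$$ \frakn^- = \bigoplus_{j \ge 1} \frakg_{-j}, \qquad \frakl = \frakg_0, \qquad \frakn = \bigoplus_{j \ge 1} \frakg_j. $$
Replacing $(\Sigma, I)$ by $(-\Sigma, -I)$ interchanges $P$ and $P^-$, and replaces $H$ by $-H$.

\subsection{Modules}

A $(\frakg,K)$-module is \emph{admissible} if it is finitely generated and $Z(\frakg)$-finite. These modules form the category $\calM^a(\frakg,K)$. We use the following facts of Harish-Chandra and Casselman, for $G$ and for $L$ (see \cite[\S\S 3.4, 3.8, 4.2, 4.3]{Wa}).

\begin{itemize}
\item[(F1)] An admissible $V$ has finite $K$-multiplicities. Its $K$-finite dual $V^{\vee}$ is admissible, and $V^{\vee\vee} = V$.
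\item[(F2)] If $V \neq 0$ is admissible and $P$ is minimal, then $V/\frakn^- V \neq 0$.
\end{itemize}

The parabolic restrictions of $V$ are the $(\frakl,K_L)$-modules
$$ pres(V) = \bbC_{-\rho} \otimes V/\frakn V, \qquad pres^-(V) = \bbC_{\rho} \otimes V/\frakn^- V. $$

\begin{lemma}\label{lem adm}
If $V$ is admissible, then so are $V/\frakn V$ and $V/\frakn^- V$.
\end{lemma}

\begin{proof}
The standard argument is recalled in Appendix \ref{sec proofs}.
\end{proof}

Since $H \in Z(\frakl)$, it has a minimal polynomial on any $W \in \calM^a(\frakl,K_L)$. Thus $W$ is a finite direct sum of submodules $W_{\mu}$, the generalized eigenspaces of $H$. We put
$$ W_{i\bbR} = \bigoplus_{\Re \mu = 0} W_{\mu}. $$

\subsection{Representations}

By a \emph{Hilbert representation} we mean a strongly continuous, not necessarily unitary, representation on a Hilbert space $E$. Its dual $E'$ is again one. The smooth vectors form a Fr\'echet space $E^{\infty}$ on which $\frakg$ and $K$ act continuously, and the $K$-finite vectors of $E^{\infty}$ are dense in it by the Peter--Weyl theorem. We need two more facts (see \cite[\S\S 4.2, 3.4]{Wa}); the first comes from the subrepresentation theorem and the second from elliptic regularity.

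\begin{itemize}
\item[(F3)] Every admissible $V$ has a \emph{globalization}: a Hilbert representation $E$ whose module of $K$-finite vectors is $V$. The $K$-finite vectors of $E'$ then form $V^{\vee}$, and $V \subset E^{\infty}$, $V^{\vee} \subset (E')^{\infty}$.
\item[(F4)] A smooth, right $K$-finite and $Z(\frakg)$-finite function on $G$ is real analytic.
\end{itemize}

\subsection{Induction}

Finally, we use Frobenius reciprocity \cite[\S 4]{HeSc2} and the usual description of the dual of an induced representation (\cite[\S 5.2]{Wa}, \cite[Chapters V and VII]{Kn}), in an algebraic form and in a concrete form.

\begin{itemize}
\item[(F5)] Normalized induction $pind : \calM^a(\frakl,K_L) \to \calM^a(\frakg,K)$ from $P$ is right adjoint to $pres$. Integration over $K$ gives a natural isomorphism $pind(W)^{\vee} \cong pind(W^{\vee})$.
\item[(F6)] Let $(\sigma,F)$ be a globalization of $W \in \calM^a(\frakl,K_L)$, with dual $(\sigma',F')$. Consider the functions $f : G \to F$ and $u : G \to F'$ that are square integrable on $K$ and satisfy
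$$ f(n^- l g) = \sigma(l) f(g), \qquad u(n^- l g) = l^{-2\rho} \sigma'(l) u(g) \qquad (n^- \in N^-,\ l \in L). $$
Under right translation they form mutually dual Hilbert representations $E$ and $E'$. Smooth functions are smooth vectors, and on them the duality is
$$ \langle f, u \rangle = \int_N \langle f(n), u(n) \rangle \, dn. $$
For admissible $V$, each $(\frakl,K_L)$-map $q : V \to W$ that kills $\frakn^- V$ lifts to a $(\frakg,K)$-map $\iota : V \to E^{\infty}$, where $\iota(v)$ is a smooth function with value $q(v)$ at $1$.
\end{itemize}

\section{The residue pairing}\label{sec pairing}

In this section we construct the pairing and compute its kernels. We fix $V \in \calM^a(\frakg,K)$, not necessarily tempered. Let $\Lambda$ be the finite set of eigenvalues of $H$ on $V/\frakn^- V$, and for $\lambda \in \bbC$ let
$$ q_{\lambda} : V \to (V/\frakn^- V)_{\lambda} $$
be the projection.

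\subsection{The functional equation}

A \emph{model} of $V$ is a Hilbert representation $E$ of $G$ together with a $(\frakg,K)$-map $\iota : V \to E^{\infty}$. We do not ask that $\iota$ be injective or have dense image. Given a model, $v \in V$ and $u \in (E')^{\infty}$, put
$$ m_{v,u}(t) = \langle a_t \iota(v), u \rangle, \qquad Z_s(v,u) = \int_0^{\infty} e^{-st} m_{v,u}(t) \, dt. $$
The operator norm is submultiplicative and locally bounded, so there is $C > 0$ with $\| a_t \| \le C e^{Ct}$ for $t \ge 0$. Hence the integral converges for $\Re s > C$.

\begin{lemma}\label{lem cont}
Fix a model of $V$.
\begin{enumerate}
\item Let $p$ be a polynomial with $p(H)v \in \frakn^- V$. Write $p(H) v = \sum_i X_i v_i$ with $v_i \in V$, $X_i \in \frakg_{-j_i}$ and $j_i \ge 1$. Then
\begin{equation}\label{eq fe}
p(s) Z_s(v,u) = \Big\langle \iota\Big( \frac{p(s) - p(H)}{s - H} \, v \Big), u \Big\rangle - \sum_i Z_{s + j_i}(v_i, X_i u).
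\end{equation}
Here the fraction is a polynomial in $s$ and $H$.
\item Each $Z_s(v,u)$ extends meromorphically to $\bbC$, with poles only in the discrete set $S = \Lambda - \bbZ_{\ge 0}$. It is continuous in $u \in (E')^{\infty}$, locally uniformly in $s \notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Re s > C$, $w \in V$ and $X \in \frakg_{-j}$ with $j \ge 1$. Integration by parts and the relation $\Ad(a_t) X = e^{-jt} X$ give, respectively,
$$ Z_s((s - H) w, u) = \langle \iota(w), u \rangle, \qquad Z_s(Xw, u) = - Z_{s+j}(w, Xu). $$
Apply these to the two terms of $p(s) v = (s - H) \frac{p(s) - p(H)}{s - H} v + \sum_i X_i v_i$.

\medskip

(2) We prove the assertion on $\Re s > C - k$, for all $v$ at once, by induction on $k$. For $k = 0$ it is clear from the integral. For the step, take for $p$ the minimal polynomial of $H$ on $V/\frakn^- V$. We have $j_i \ge 1$ and $S - j_i \subset S$, and $X_i$ acts continuously on $(E')^{\infty}$. So the right side of \eqref{eq fe} has the asserted properties on $\Re s > C - k - 1$. Now divide by $p(s)$, whose zeros lie in $S$.
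\end{proof}

By analytic continuation, \eqref{eq fe} holds on all of $\bbC$.

\subsection{Definition of the pairing}

\begin{definition}
For $\lambda \in \bbC$ we put $B_{\lambda}(v,u) = \Res_{s = \lambda} Z_s(v,u)$.
\end{definition}

A residue is an integral over a small circle, so $B_{\lambda}(v, \cdot)$ is continuous on $(E')^{\infty}$ by Lemma \ref{lem cont}.

\medskip

Suppose that $u$ is $K$-finite, so that $\iota^* u = u \circ \iota$ lies in $V^{\vee}$. By (F4), applied to $g \mapsto \langle g\iota(v), u \rangle$, the function $m_{v,u}$ is real analytic on $\bbR$. It is therefore determined by its derivatives
\begin{equation}\label{eq taylor}
m_{v,u}^{(k)}(0) = \langle H^k v, \iota^* u \rangle = \langle v, (-H)^k \iota^* u \rangle.
\end{equation}
Thus $Z_s(v,u)$ and $B_{\lambda}(v,u)$ depend only on $v$ and $\iota^* u$, and not on the model. In a globalization every element of $V^{\vee}$ occurs as $\iota^* u$. So $Z_s$ and $B_{\lambda}$ are canonically defined on $V \otimes V^{\vee}$, where they satisfy \eqref{eq fe}, and in every model
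\begin{equation}\label{eq model}
B_{\lambda}(v,u) = B_{\lambda}(v, \iota^* u) \qquad \text{for $K$-finite } u \in (E')^{\infty}.
\end{equation}
Formula \eqref{eq taylor} also shows that these forms on $V \otimes V^{\vee}$ are:
\begin{itemize}
\item \emph{invariant} under $(\frakl,K_L)$, because $L$ centralizes $H$;
\item \emph{natural}: $Z_s(Tv,u) = Z_s(v,T^{\vee}u)$ for a morphism $T : V \to V_1$ and $u \in V_1^{\vee}$;
\item \emph{symmetric}: the function $Z_s(u,v)$ attached to $(V^{\vee}, P^-, -H)$ equals the function $Z_s(v,u)$ attached to $(V,P,H)$.
\end{itemize}

\subsection{A test vector on the open cell}

\begin{proposition}\label{prop cell}
Let $\lambda \in \bbC$ and $v \in V$. If $B_{\lambda}(v, V^{\vee}) = 0$, then $q_{\lambda}(v) = 0$.
\end{proposition}

\begin{proof}
Let $(\sigma,F)$ be a globalization of $W = (V/\frakn^- V)_{\lambda}$, and let $(E,\iota)$ be the model that (F6) attaches to $q_{\lambda}$. Then $f = \iota(v)$ is a smooth function $G \to F$ with $f(1) = q_{\lambda}(v)$. By \eqref{eq model}, the continuous functional $B_{\lambda}(v,\cdot)$ on $(E')^{\infty}$ vanishes on the $K$-finite vectors. These are dense, so it vanishes identically.

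\medskip

Take $\xi \in W^{\vee}$, and $\phi \in C_c^{\infty}(N)$ with $\int_N \phi(n) \, dn = 1$. Define $u$ on the open cell $P^- N$ by
$$ u(n^- l n) = \phi(n) \, l^{-2\rho} \sigma'(l) \xi, $$
and extend it by zero to $G$. It is a smooth function, because $\xi$ is a smooth vector and $P^- \cdot \supp \phi$ is closed in $G$. So $u \in (E')^{\infty}$. Writing $n a_t = a_t (a_{-t} n a_t)$, we get
$$ m_{v,u}(t) = \int_N \langle f(n a_t), \xi \rangle \, \phi(n) \, dn = \int_N \langle f(a_{-t} n a_t), \sigma'(a_{-t}) \xi \rangle \, \phi(n) \, dn. $$
The eigenvalues of $\ad H$ on $\frakn$ are at least $1$ and $f$ is smooth. Hence
$$ \| f(a_{-t} n a_t) - f(1) \| = O(e^{-t}) \qquad (t \ge 0), $$
uniformly for $n \in \supp \phi$. Also, a power of $H + \lambda$ kills $\xi$, so that $\sigma'(a_{-t}) \xi$ is the finite sum $e^{\lambda t} \sum_{k \ge 0} \frac{t^k}{k!} \xi_k$, where $\xi_k = (-H - \lambda)^k \xi$. Therefore
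$$ m_{v,u}(t) = e^{\lambda t} \sum_{k \ge 0} \frac{t^k}{k!} \langle f(1), \xi_k \rangle + O\big( e^{(\Re \lambda - 1/2) t} \big), $$
and
$$ Z_s(v,u) = \sum_{k \ge 0} \frac{\langle f(1), \xi_k \rangle}{(s - \lambda)^{k+1}} + \big( \text{a holomorphic function on } \Re s > \Re \lambda - \tfrac12 \big). $$
Taking the residue, we find $\langle q_{\lambda}(v), \xi \rangle = B_{\lambda}(v,u) = 0$. As $\xi \in W^{\vee}$ was arbitrary, $q_{\lambda}(v) = 0$.
\end{proof}

\subsection{Non-degeneracy}

\begin{theorem}\label{thm pairing}
Suppose that $\lambda + j \notin \Lambda$ for all integers $j \ge 1$. Then $B_{\lambda}$ descends to a non-degenerate $(\frakl,K_L)$-invariant pairing
$$ (V/\frakn^- V)_{\lambda} \otimes (V^{\vee}/\frakn V^{\vee})_{-\lambda} \to \bbC. $$
\end{theorem}

\begin{proof}
By the hypothesis and Lemma \ref{lem cont}(2),
\begin{equation}\label{eq regular}
Z_s(v,u) \text{ is holomorphic at } \lambda + 1, \lambda + 2, \ldots \text{ for all } v \in V, \ u \in V^{\vee}.
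\end{equation}

We deduce from \eqref{eq regular} that the left kernel of $B_{\lambda}$ is $\ker q_{\lambda}$. One inclusion is Proposition \ref{prop cell}. For the other, let $q_{\lambda}(v) = 0$. The image of $v$ in $V/\frakn^- V$ then lies in the sum of the remaining generalized eigenspaces, so $p(H) v \in \frakn^- V$ for some polynomial $p$ with $p(\lambda) \neq 0$. For $u \in V^{\vee}$, the right side of \eqref{eq fe} is holomorphic at $\lambda$ by \eqref{eq regular}. Hence so is $Z_s(v,u)$, and $B_{\lambda}(v,u) = 0$.

\medskip

By symmetry, \eqref{eq regular} also holds for $(V^{\vee}, P^-, -H)$. The previous paragraph, applied to this triple, says that the right kernel of $B_{\lambda}$ is the kernel of the projection $V^{\vee} \to (V^{\vee}/\frakn V^{\vee})_{-\lambda}$.
\end{proof}

\section{Tempered admissible modules}

In this section we apply Theorem \ref{thm pairing} to tempered modules and obtain the adjunction.

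\subsection{Tempered parabolic restriction}

\begin{definition}
The \emph{exponents} of $V \in \calM^a(\frakg,K)$ are the generalized $\fraka$-weights of $pres^-(V)$ formed with the minimal parabolic ($I = \emptyset$). The module $V$ is \emph{tempered} if every exponent $\nu$ satisfies
$$ \Re \nu \in - \sum_{\alpha \in \Sigma} \bbR_{\ge 0} \cdot \alpha. $$
The same definitions apply to $(\frakl,K_L)$-modules, with $I$ as the set of simple roots.
\end{definition}

This is the notion of \cite[Definition 4.5 and Remark 4.6]{Yo}, written in terms of the dual cone. It does not depend on $\Sigma$, as all choices are conjugate under $K$. For tempered $V$, we denote by $temppres^-(V)$ the biggest tempered quotient of $pres^-(V)$, through which every map to a tempered module factors.

\begin{lemma}\label{lem temp}\
\begin{enumerate}
\item If $W \in \calM^a(\frakl,K_L)$ is tempered, then $W = W_{i\bbR}$.
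\item If $V \in \calM^a(\frakg,K)$ is tempered, then the eigenvalues of $H$ on $pres^-(V)$ have real part $\le 0$, and $temppres^-(V) = pres^-(V)_{i\bbR}$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is an unwinding of the definition; see Appendix \ref{sec proofs}.
\end{proof}

\subsection{The canonical pairing}

\begin{theorem}\label{thm tempered pairing}
For $V \in \calM^a(\frakg,K)_{\temp}$ there is a canonical isomorphism, natural in $V$,
$$ temppres^-(V) \cong \big( pres(V^{\vee})_{i\bbR} \big)^{\vee}. $$
\end{theorem}

\begin{proof}
Let $\mu \in i\bbR$ and $\lambda = \mu - \rho(H)$. By Lemma \ref{lem temp}(2), every element of $\Lambda$ has real part at most $\Re \lambda$, so Theorem \ref{thm pairing} applies. The twists by $\bbC_{\rho}$ and $\bbC_{-\rho}$ cancel, and $B_{\lambda}$ becomes a natural, invariant, non-degenerate pairing of $pres^-(V)_{\mu}$ with $pres(V^{\vee})_{-\mu}$. Both modules have finite $K_L$-multiplicities, so the first is the contragredient of the second. Sum over $\mu \in i\bbR$ and use Lemma \ref{lem temp}(2) again.
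\end{proof}

\subsection{Second adjointness}

\begin{theorem}\label{thm main}
For $W \in \calM^a(\frakl,K_L)_{\temp}$ and $V \in \calM^a(\frakg,K)_{\temp}$ there is a canonical isomorphism, natural in $W$ and $V$,
$$ \Hom_{\frakg,K}(pind(W), V) \cong \Hom_{\frakl,K_L}(W, temppres^-(V)). $$
\end{theorem}

\begin{proof}
By Lemma \ref{lem temp}(1), the eigenvalues of $H$ on $W$, and hence on $W^{\vee}$, are imaginary. We obtain natural isomorphisms
\begin{align*}
\Hom(pind(W), V) &\cong \Hom(V^{\vee}, pind(W^{\vee})) && \text{by (F1) and (F5)} \\
&\cong \Hom(pres(V^{\vee}), W^{\vee}) && \text{by (F5)} \\
&\cong \Hom(pres(V^{\vee})_{i\bbR}, W^{\vee}) && \text{as } W^{\vee} = (W^{\vee})_{i\bbR} \\
&\cong \Hom(W, temppres^-(V)) && \text{by (F1) and Theorem \ref{thm tempered pairing}.} \qedhere
\end{align*}
\end{proof}

\begin{remark}
It is classical that induction and passage to the contragredient preserve temperedness. Neither fact was used above. The first is presupposed in stating Theorem \ref{thm main} as an adjunction between the tempered categories. The second, with Lemma \ref{lem temp} for the opposite parabolic, gives $pres(V^{\vee})_{i\bbR} = temppres(V^{\vee})$, so that Theorem \ref{thm tempered pairing} is \cite[Theorem 4.17]{Yo}. The exactness of tempered restriction \cite[Proposition 4.16]{Yo} follows too: in Theorem \ref{thm tempered pairing} the left side is right exact in $V$, and the right side is left exact.
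\end{remark}

\begin{remark}\label{rem same}
The Laplace transform of $t^k e^{\lambda t}$ is $k! \, (s - \lambda)^{-k-1}$. So if $\sum_{\lambda} e^{\lambda t} p_{\lambda}(t)$ is the asymptotic expansion of $m_{v,u}(t)$, then $B_{\lambda}(v,u) = p_{\lambda}(0)$. This is Casselman's recipe for his pairing. The adjunction of Theorem \ref{thm main} is therefore the same one as in \cite{Yo}.
\end{remark}

\appendix

\section{Proofs of Lemmas}\label{sec proofs}

\subsection{Proof of Lemma \ref{lem adm}}

By symmetry it suffices to treat $V/\frakn^- V$. Let $V_0$ be a finite-dimensional $K$-stable subspace that generates $V$. From $\frakg = \frakn^- + \frakl + \frakk$ we get $V = U(\frakn^-) U(\frakl) V_0$, so $V_0$ generates $V/\frakn^- V$ over $U(\frakl)$. The algebra $Z(\frakg)$ acts on this quotient through the Harish-Chandra homomorphism $Z(\frakg) \to Z(\frakl)$, which makes $Z(\frakl)$ a finite $Z(\frakg)$-module. Hence an ideal of finite codimension in $Z(\frakg)$ that kills $V$ generates an ideal of finite codimension in $Z(\frakl)$ that kills $V/\frakn^- V$. \qed

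\subsection{Proof of Lemma \ref{lem temp}}

Let $W \in \calM^a(\frakl,K_L)$. The roots of $L$, and hence its $\rho$-shift, vanish on $H$. So every exponent $\nu$ of $W_{\mu}$ has $\nu(H) = \mu$. If $W_{\mu} \neq 0$, it has at least one exponent, by (F2).

\medskip

(1) If $W$ is tempered, the real part of such an exponent lies in the span of $I$. Hence $\Re \mu = \Re \nu(H) = 0$.

\medskip

(2) Let $W = pres^-(V)$ and let $\nu$ be an exponent of $W_{\mu}$. Coinvariants can be taken in stages and the $\rho$-shifts add, so $\nu$ is an exponent of $V$. Thus $\Re \nu = - \sum_{\alpha \in \Sigma} c_{\alpha} \alpha$ with all $c_{\alpha} \ge 0$, and
$$ \Re \mu = - \sum_{\alpha \in \Sigma \setminus I} c_{\alpha} \le 0. $$
If $\Re \mu = 0$, then $c_{\alpha} = 0$ for all $\alpha \notin I$. This shows that the direct summand $W_{i\bbR}$ is tempered. By (1), a map from $W$ to a tempered module kills every $W_{\mu}$ with $\Re \mu \neq 0$, and so factors through $W_{i\bbR}$. \qed

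\end{document}
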